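# Jordan-like characterization of automorphism groups in minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the automorphism groups of the colored graphs in any proper minor-closed class have an exact recursive description with finitely many rules. The rules are generalized wreath products of four types: bounded, symmetric, ring and torus. Colors can be omitted if all excluded minors have minimum degree at least three. Conversely, every finite system of such rules produces only automorphism groups of graphs with a common excluded minor.

**Keywords:** automorphism group, graph minor, wreath product, flat wall.

**MSC2020 classification:** primary 05C25, 05C83; secondary 20B25, 20E22.

## 1 Introduction

By Frucht's theorem [8], every finite group is the automorphism group of a graph. For a graph class $\mathcal C$, let $\operatorname{Aut}(\mathcal C)$ be the class of abstract groups realized by its members. Babai [1] proved in 1974 that some groups are missing whenever $\mathcal C$ is a proper minor-closed class. This leaves the following question.

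> *Which groups are the automorphism groups of the graphs in a given minor-closed class?*

For trees, the answer goes back to Jordan [13]: start with the trivial group, and apply direct products and wreath products with symmetric groups. Babai [2] described the groups of planar graphs. Klavík, Nedela and Zeman [15] replaced his description by an exact recursion on groups, based on inhomogeneous wreath products. They call such a recursion *Jordan-like*.

**The known structure theorem.** For an arbitrary excluded minor, the strongest result is the following. The paper proving it also settles three conjectures of Babai.

**Theorem 1.1** (Grohe, Schweitzer and Wiebking [12]). *For every $h$ there is $f$ such that the automorphism group of a $K_h$-minor-free graph arises from the trivial group by direct products, wreath products with symmetric groups, and extensions by groups whose non-abelian composition factors embed in $\mathbb S_f$.*

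This condition is necessary but far from sufficient. The extensions are arbitrary, so every solvable group satisfies it.

**The exact characterization.** We work with *marked groups*, which are finite groups with an action on a bounded set. Section 3 defines four types of products of marked groups. A *Jordan-like system* is a simultaneous recursive definition of finitely many classes of marked groups by finitely many rules of these types. We prove the following.

- For every proper minor-closed class $\mathcal C$, some Jordan-like system generates exactly the automorphism groups of the colored graphs in $\mathcal C$ (Theorem 7.3).
- The same system generates exactly $\operatorname{Aut}(\mathcal C)$ if the excluded minors of $\mathcal C$ have minimum degree at least three. This covers $K_h$-minor-free graphs for $h\ge4$, graphs of tree-width at most $w$ for $w\ge2$, and the graphs on any fixed surface.
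- Every Jordan-like system generates only automorphism groups of $K_h$-minor-free graphs, for some $h$ (Theorem 7.4).

It follows that membership in each of these classes of groups is decidable, and we determine the structure of their Sylow subgroups for large primes. We prove that the system exists, but we do not compute it from the excluded minors.

The proof has three ingredients. First, we study only a graph that realizes the given group with the fewest vertex orbits. Second, we show that a large wall in this graph spreads under the group to a surface, on which the graph can be redrawn without leaving $\mathcal C$. Contracting a fundamental domain then saves orbits, unless the surface is a torus with few orbits. Third, we show that what remains has bounded tree-width and splits into bounded pieces and rings.

The alternative between rings and tori comes from the work of Babai [3, 4] and Thomassen [21] on vertex-transitive graphs, and it also underlies [12]. Merging equivariant orbits is an idea of [15]. Other borrowed arguments are credited where they occur.

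## 2 Graphs

Graphs are finite and simple. For a vertex set $F$, let $N(F)$ be the set of its neighbors outside $F$. The function $|N(F)|$ is submodular.

The *torso* of a graph $Y$ on a set $B$ arises from $Y[B]$ by making the neighborhood of each component of $Y-B$ a clique. If these neighborhoods have size at most $\kappa\ge1$, the torso has tree-width less than $\kappa(\operatorname{tw}Y'+1)$, where $Y'$ is $Y$ with the components contracted.

Let a group $\Gamma$ act on a graph. We write $\Gamma_x$ for the stabilizer of an object $x$, and call the images of $x$ its *translates*. A *region* is a connected vertex set whose distinct translates are disjoint and non-adjacent.

We fix a proper minor-closed class $\mathcal C$ with $K_h\notin\mathcal C$, and an integer $d$ bounding the average degree in $\mathcal C$. Outside Section 4, *bounded* means bounded in terms of $\mathcal C$.

**Colored graphs.** A *colored graph* is a non-empty graph with finitely many named sets of vertices and of arcs, called colors, such that every edge has a colored arc. Automorphisms preserve every color. Let $\operatorname{Aut}_c(\mathcal C)$ be the class of automorphism groups of colored graphs in $\mathcal C$. The *orbit coloring* for a group action has one color for each orbit of vertices or arcs.

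**Lemma 2.1.** *If $\mathcal C$ is closed under subdividing edges and adding pendant vertices, then $\operatorname{Aut}_c(\mathcal C)=\operatorname{Aut}(\mathcal C)$. This holds if all excluded minors have minimum degree at least three.*

*Proof.* Pass to the orbit coloring. Subdivide each edge $uv$ twice, and give the new vertex next to $u$ the color of $(u,v)$. Replace the $i$th color by three pendant paths of lengths $1$, $2$ and $i+2$. The group is unchanged. ∎

A colored graph $X\in\mathcal C$ is *minimal* if it carries the orbit coloring of $\operatorname{Aut}(X)$ and has the fewest vertex orbits among the colored graphs in $\mathcal C$ with an isomorphic group.

**Bundles and types.** A *boundaried graph* of arity $k$ has a distinguished injective $k$-tuple of uncolored vertices, its boundary. Its automorphisms preserve the boundary as a set.

A *$V$-bridge* is an edge inside the vertex set $V$, or a component outside $V$ (its *interior*) together with its edges to $V$. Its vertices in $V$ are its *attachments*. A *bundle* with boundary $V$ is a non-empty union of $V$-bridges, each attached to all of $V$. It is *connected* if it is a single bridge with non-empty interior. A region $Z$ determines a connected bundle $P_Z$ with boundary $N(Z)$.

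Let $\oplus$ denote gluing along the boundary. Write $P\preceq P'$ if $Y\oplus P'\in\mathcal C$ implies $Y\oplus P\in\mathcal C$ for every $Y$. The equivalence classes of $\preceq$ are called *types*. Since $\mathcal C$ has finitely many excluded minors [19], the type of a boundaried graph is determined by its rooted minors of bounded size. So there are finitely many types of each arity.

**Tangles and walls.** We use tangles and walls as in [17, 18]. A tangle of order $\theta$ in $Y$ selects a component $\beta(U)$ of $Y-U$ whenever $|U|<\theta$, and $U\subseteq U'$ implies $\beta(U')\subseteq\beta(U)$. A wall *lies in* the tangle if $\beta(U)$ contains a row of it whenever $|U|$ is less than its height.

The *compass* of a wall is induced by its perimeter and the component, after deleting the perimeter, that contains the rest of the wall. The wall is *flat* if its compass has no two disjoint paths joining opposite corners. Subwalls of a flat wall are flat. Concentric subwalls have nested compasses, and subwalls far apart have disjoint, non-adjacent compasses.

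We use the following results.

- **(T1)** [17] Large tree-width gives a tangle of large order, and a high wall lies in every tangle of large order. A tangle of a minor induces a tangle of the same order in the graph.
- **(T2)** [18, 14] For every $t$ there is $a$ such that, for every $r$, each sufficiently high wall in a $K_t$-minor-free graph has a subwall of height $r$ that is flat after deleting at most $a$ vertices.
- **(T3)** [20] In the compass of a flat wall there are disjoint, non-adjacent sets $F_i$, avoiding the corners and with $|N(F_i)|\le3$, such that replacing each $F_i$ by one vertex adjacent to $N(F_i)$ gives a planar graph.
- **(T4)** [14, Section 4] For every $t$ there is $j$ with the following property. Add $j$ edges to a wall, with their $2j$ ends on concentric cycles at least $j$ apart from each other and from the perimeter. Then the result has a $K_t$ minor.
- **(T5)** [9] For every $a$ there are $b$ and an odd $q\ge b$ with the following property. Let part of a graph be drawn in an annulus, with the rest attached only at the boundary. Let this part contain $q$ concentric cycles, including the two boundary cycles, and $q$ disjoint paths (*rails*), each meeting every cycle in a path. Then any $a$ or fewer disjoint paths with ends off the annulus can be rerouted, keeping their ends, so that from the first to the last of the three middle cycles they use only $b$ prescribed rails.
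- **(T6)** [10] There are $\lambda,\mu\ge1$ such that each graph in $\mathcal C$ has a tree-decomposition whose torsos, after deleting at most $\mu$ vertices, have no minor of radius one and tree-width above $\lambda$. Its adhesion is then at most $\lambda+\mu+1$.
- **(T7)** [5] Every graph has an automorphism-invariant tree-decomposition of adhesion less than $\theta$ in which distinct tangles of order $\theta$ point to distinct nodes.
- **(T8)** [6] A connected vertex-transitive graph of tree-width less than $w$ either has order bounded in terms of $w$, or has an invariant, cyclically arranged partition into blocks of size at most $w$, with adjacent vertices in blocks at distance at most $w$. Automorphisms may reverse the cyclic arrangement.

## 3 Group products

A *marked group* of arity $k$ is a finite group $G$ with a homomorphism $\rho\colon G\to\mathbb S_k$. The automorphism group of a boundaried graph is marked by its action on the boundary.

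### 3.1 Frame products

A *frame* $\mathsf F$ consists of a finite set $V$, an injective tuple in $V$ called the boundary, and a finite family of injective tuples $e_j$ in $V$ with labels $i(j)\in\{1,\dots,q\}$. It is *simple* if the $e_j$ have distinct sets of entries.

Let $G_1,\dots,G_q$ be marked groups such that the arity of $G_{i(j)}$ is the length of $e_j$. The *frame product* $\mathsf F(G_1,\dots,G_q)$ consists of the triples $(\pi,\sigma,(g_j))$ in which $\pi\in\operatorname{Sym}(V)$ preserves the boundary as a set, $\sigma$ is a label-preserving permutation of the indices, $g_j\in G_{i(j)}$, and
$$\pi\circ e_j=e_{\sigma(j)}\circ\rho(g_j)\qquad\text{for all }j .$$
Multiplication is that of a wreath product:
$$(\pi,\sigma,(g_j))\,(\pi',\sigma',(g'_j))=(\pi\pi',\sigma\sigma',(g_{\sigma'(j)}g'_j)).$$
The product is marked by the action of $\pi$ on the boundary.

For bundles $P_i$, let $\mathsf F[P_1,\dots,P_q]$ arise from $V$ by gluing a copy of $P_{i(j)}$ along each $e_j$. This operation is monotone for $\preceq$.

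**Lemma 3.1.** *Suppose that the glued copies are distinct, and that every automorphism of $\mathsf F[P_1,\dots,P_q]$ preserves $V$ and permutes the copies of each $P_i$. Then its marked automorphism group is $\mathsf F(\operatorname{Aut}P_1,\dots,\operatorname{Aut}P_q)$.*

*Proof.* An automorphism determines its action $\pi$ on $V$, its action $\sigma$ on the copies, and an isomorphism $g_j$ from copy $j$ to copy $\sigma(j)$. Such data define an automorphism exactly when they agree on $V$, which is the displayed condition. ∎

### 3.2 The four types of rules

We use the following families of frames.

1. A *bounded family* consists of one frame.
2. A *symmetric family* arises from one frame by repeating every tuple $n$ times, for all $n\ge1$.
3. A *ring family* is given by a boundary $S$, a finite set $V_0$, a permutation $\tau$ of $V_0$, and finitely many labeled tuples in $S\cup(V_0\times\mathbb Z)$. For its $n$th frame, identify $(v,j+n)$ with $(\tau v,j)$ and take the shifts of the tuples by $0,\dots,n-1$. Here $n$ runs through an arithmetic progression on which these frames are simple.
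4. A *torus family* is given by $S$, $V_0$, and finitely many labeled tuples in $S\cup(V_0\times\mathbb Z^2)$. The graph on $V_0\times\mathbb Z^2$ that joins entries of a common shifted tuple must have a $\mathbb Z^2$-periodic plane drawing. For each $\Lambda\le\mathbb Z^2$ of finite index, take all shifts of the tuples in $S\cup(V_0\times\mathbb Z^2/\Lambda)$. The family consists of the simple frames so obtained.

Shifts fix $S$ pointwise.

**Example 3.2.** With $V=\emptyset$, types 1 and 2 give Jordan's operations $G_1\times G_2$ and $G\wr\mathbb S_n$. Two differently labeled tuples equal to the boundary give the fiber product $\{(g_1,g_2):\rho(g_1)=\rho(g_2)\}$. A directed cycle gives $G\wr\mathbb Z_n$, and a directed square grid with two labels gives $G\wr(\mathbb Z^2/\Lambda)$.

A *Jordan-like system* has finitely many *sorts*, each with an arity. Some sorts of arity zero are *final*. It has finitely many rules, each of one of the following forms.

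- A given subgroup of $\mathbb S_2$ has a given sort.
- If $G_1,\dots,G_q$ have given sorts, then $\mathsf F(G_1,\dots,G_q)$ has a given sort, for every $\mathsf F$ in a given family of type 1–4.

The system *generates* the groups to which these rules assign a final sort.

## 4 Reduction for bounded tree-width

**Lemma 4.1.** *For every $w$ there is $M$ with the following property. Let $G$ act on a connected graph $Z$ of tree-width at most $w$, with all vertex orbits of size at least $M$. Then there is an invariant set $B\ne\emptyset$ with at most $M$ orbits, such that each component of $Z-B$ has at most $M$ neighbors and the torso on $B$ has maximum degree at most $M$.*

*Proof.* Take a counterexample for each $M$ and let $M\to\infty$, passing to subsequences freely. It suffices to find sets $B$ for which the three parameters stay bounded.

Let $\nu$ be the uniform probability measure on an orbit $O$. A balanced separator gives a set $F$ with $|N(F)|\le w+1$ and $\frac14\le\nu(F)\le\frac34$. Let $\kappa$ be least such that, along a subsequence and for a fixed $\varepsilon>0$, there are sets $F$ with $|N(F)|\le\kappa$ and $\varepsilon\le\nu(F)\le1-\varepsilon$. Fix these sets.

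*Step 1: Boundedly many translates of $N(F)$ cut $Z$ into components of measure at most $\varepsilon/2$.*

Let $\delta(x,y)$ be the probability that a random translate of $F$ contains exactly one of $x,y$. This is an invariant pseudometric on $O$. For rational $\eta>0$, let $b(\eta)$ be the limit of the measure of a ball of radius $\eta$. Put $b=\inf b(\eta)$.

Suppose that $b=0$. The expected measure of the pairs separated by none of $j$ random translates is at most $b(\eta)+(1-\eta)^j+o(1)$. For suitable fixed $\eta$ and $j$, this is less than $\varepsilon^2/4$. Pairs within a component are never separated, so the assertion follows.

Suppose that $b>0$, and choose $\eta_0$ with $b(4\eta_0)<2b$. For fixed $\eta\le\eta_0/2$, eventually no distance lies in $(2\eta,3\eta_0]$. Otherwise a ball of radius $4\eta_0$ would contain two disjoint balls of radius $\eta$. So $\delta\le\eta_0$ is an invariant equivalence relation with boundedly many classes, of diameter $o(1)$.

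The equivalent pairs separated by $F$ have measure $o(1)$, because this measure is the same for all translates of $F$. Thus $\nu(F\triangle K)=o(1)$ for a union $K$ of classes. The submodular function
$$F'\longmapsto |N(F')|+(2\kappa+2)\varepsilon^{-1}\nu(F'\triangle K)$$
is less than $\kappa+1$ at $F$, and at least $\kappa+1$ at $\emptyset$ and $V(Z)$. Its least minimizer therefore has between $1$ and $\kappa$ neighbors. It is invariant under $G_K$, which has bounded index. This gives a bounded orbit, a contradiction.

*Step 2: Let $B_0$ be the union of all translates of $N(F)$. The components of $Z-B_0$ have boundedly many neighbors.*

Delete the translates from Step 1, and then the others one at a time. Let $C$ be a current component, and let $F'$ be $gF$ or the complement of $gF\cup N(gF)$. Then $\varepsilon/2\le\nu(C\cup F')\le1-\varepsilon/2$, so $|N(C\cup F')|\ge\kappa$. Submodularity gives $|N(C\cap F')|\le|N(C)|$. Thus deleting $N(gF)$ creates no larger neighborhood.

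*Step 3: The orbits can be made comparable in size.*

The torso $H$ on $B_0$ has at most $\kappa$ orbits and bounded tree-width. Let the integer $d'$ bound the average degree of its minors. Call an orbit *light* if its ratio to the smallest orbit of $H$ stays bounded, and *heavy* if this ratio tends to infinity. Let $B$ be the union of the light orbits. We claim that each component $K$ of $H-B$ has at most $d'$ neighbors.

For $x\in K$, let $L_r(x)$ be the set of light neighbors of the ball of radius $r$ about $x$ in $K$. Suppose that $L_{r+2\kappa+1}(x)=L_r(x)$ for some $r\ge\kappa$. Then $L_r(y)=L_r(x)$ for every translate $y$ of $x$ within distance $2\kappa+1$ in $K$. This propagates to all translates in $K$, so $L_r(x)=N(K)$.

If $|N(K)|>d'$, it follows that a connected heavy set of bounded size has more than $d'$ light neighbors. A random translate of this set meets any given $O(|B|)$ vertices with probability $o(1)$. So it has $|B|$ disjoint translates. Contracting them gives a minor with $2|B|$ vertices and more than $d'|B|$ edges, a contradiction.

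Hence the components of $Z-B$ have boundedly many neighbors. The torso on $B$ has bounded average degree and boundedly many orbits of comparable size. So its maximum degree is bounded. ∎

**Lemma 4.2.** *For every $w$ there are $k\ge w$ and $c$ with the following property. Let $G$ act on a graph of tree-width at most $w$ with vertex set $Z\cup S$, where $Z$ is connected and invariant, $S=N(Z)$ and $|S|\le k$. Then there is an invariant non-empty $B\subseteq Z$ such that each component of $Z-B$ has at most $k$ neighbors in $B\cup S$, and one of the following holds.*

- *(a) $|B|\le3c^2$.*
- *(b) There are $n>3c$ and $g\in G$ fixing $S$ pointwise such that $B$ is partitioned into $V_0,gV_0,\dots,g^{n-1}V_0$, with $g^nV_0=V_0$ and $|V_0|\le c$. Vertices adjacent in the torso of $Z$ on $B$ lie in parts at cyclic distance at most $c$.*

*Proof.* Put $k=6w+9+M$. Suppose first that $|S|\ge6w+9$. Here we follow Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [16].

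A balanced separator gives disjoint sets $L,R\subseteq S$ of size $w+2$ that are separated by at most $w+1$ vertices. Let $D$ be the minimum $L$–$R$ separator closest to $L$. It meets $Z$, since $Z$ is connected and adjacent to all of $S$. It has at most $k!$ translates. Let $B$ be the intersection of their union with $Z$.

Delete the translates one at a time. Let $C\subseteq Z$ be a current component, and $C'$ a component of $C-D$. By symmetry, assume that $D$ separates $C'$ from $L$. There are $|D|$ disjoint $L$–$R$ paths. The path through a vertex of $D\cap C$ meets $N(C)$ before reaching $D$, in a vertex outside $N(C')$. Since $N(C')\subseteq N(C)\cup(D\cap C)$, we get $|N(C')|\le|N(C)|$. This gives (a).

Now let $|S|<6w+9$. If $Z$ has an orbit of size less than $M$, take it as $B$. Otherwise take $B$ from Lemma 4.1, and an orbit $O\subseteq B$. Join two vertices of $O$ if their distance in the torso is at most $2M+1$. This graph is connected and vertex-transitive, and its tree-width is bounded. By (T8), either $B$ is bounded or $O$ has a cyclic system of blocks.

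The elements that fix $S$ pointwise and preserve the orientation of this system form a subgroup of bounded index. Let $g$ generate its action on the blocks. After merging boundedly many consecutive blocks, $g$ rotates the $n$ blocks by one step. If $n$ is bounded, so is $B$. Otherwise, for $v\in B$, the vertices of $O$ within distance $M$ of $v$ occupy a short arc of blocks. Assigning $v$ to the first block of this arc gives (b). ∎

## 5 Reduction to a 3-connected graph

Throughout Sections 5 and 6, $X$ is minimal and $\Gamma=\operatorname{Aut}(X)$. Put $\theta=\lambda+\mu+8$. We fix a tangle of $X$ whose order $\Theta$ is a sufficiently large constant. Let $T$ be its truncation to order $\theta$, and put $G=\Gamma_T$.

Root the decomposition (T7) at its center, subdividing a central edge if necessary. Let $S$ be the adhesion set between the node of $T$ and its parent, with $S=\emptyset$ at the root. Then $U_T=\beta(S)$ is a region with stabilizer $G$ and fewer than $\theta$ neighbors.

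### 5.1 Apices

A set is *big* if it meets $\beta(U)$ whenever $|U|<\theta$. Fix $\ell$ large in terms of $\lambda$ and $\mu$. A vertex $v$ is an *apex* if $X-v$ has an $\ell\times\ell$ grid minor whose branch sets are all big and adjacent to $v$. The set $A$ of apices is $G$-invariant.

**Lemma 5.1.** $|A|\le\mu$.

*Proof.* Consider the bag of (T6) to which $T$ points. Every big connected set meets it. An apex lies in it, since otherwise one adhesion set would meet all $\ell^2$ branch sets. So the grid minor and its adjacency to the apex pass to the torso.

Deleting the at most $\mu$ exceptional vertices leaves a large subgrid. If the apex survived, it would give a minor of radius one and tree-width above $\lambda$. Thus every apex is exceptional. ∎

### 5.2 The core

The next lemma is a version of Grohe's analysis of crossing $3$-separations [11], which was used equivariantly in [7].

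**Lemma 5.2.** *There is a $G$-invariant set $B$, the* core, *such that the torso $J$ of $X-A$ on $B$ is $3$-connected and the following hold.*

- *(a) Each component $C$ of $X-A-B$ has at most three neighbors in $B$, and $C\ne\beta(N(C))$.*
- *(b) Let $\emptyset\ne F\subseteq B$ satisfy $|N_J(F)|\le3$ and avoid $\beta(A\cup N_J(F))$. Then $J[F\cup N_J(F)]$ can be drawn in a disc with $N_J(F)$ on the boundary. Moreover, no component in (a) has neighborhood $N_J(F)$ in $B$.*

*Proof.* The tangle induced by $T$ in $X-A$ points to a $3$-connected torso $H$ of the block and Tutte decompositions. The components outside $H$ have at most two neighbors in it. A *flap* is a non-empty set $F\subseteq V(H)$ with $|N_H(F)|\le3$ that avoids $\beta(A\cup N_H(F))$. Since $\theta>\mu+6$, a union of two flaps is a flap if it has at most three neighbors.

By submodularity and $3$-connectivity, distinct maximal flaps are disjoint. If two of them are adjacent, their union has at least four neighbors. Each then contains just one neighbor of the other, so exactly one edge joins them. Let $B$ consist of the ends of these edges and the vertices of $H$ in no flap. A torso of $H$ on at least four vertices is $3$-connected.

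Let $F^*$ be a maximal flap. Each vertex of $F^*\cap B$ has a *partner* in another maximal flap, and this partner has no other neighbor in $F^*$. Hence $F^*\setminus B$ has at most three neighbors. This gives (a), and (a) implies $|B|\ge4$.

In (b), the set $F$ together with the adjacent components of $H-B$ is a flap. So $F\subseteq F^*\cap B$ for some $F^*$. Each vertex of $F$ has a partner in $N_J(F)$ adjacent in $J$ to no other vertex of $F$. Since $|N_J(F)|\le3$, this gives the drawing. A component of $H-B$ with neighborhood $N_J(F)$ would also lie in $F^*$, and would give a partner a second neighbor there. ∎

For a non-empty $x\subseteq B$, the *gadget* $X_x$ is the union of the $(A\cup B)$-bridges whose attachments in $B$ are exactly $x$. The elements of $x$ are its *nodes*. We ignore empty gadgets, so a gadget has at most three nodes.

**Lifting.** Disjoint connected subgraphs of $J$ extend to disjoint connected subgraphs of $X-A$: assign each gadget to a subgraph containing two of its nodes. We can also retain any set of edges between the subgraphs, provided no two come from the same gadget. In particular, we can retain a third of the edges of a minor. So $J$ has no $K_{3d+2}$ minor.

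By (a), the sets $\beta(A\cup U)\cap B$, for $U\subseteq B$, define a tangle of $J$ whose order grows with $\Theta$. A wall of height $3\theta$ lying in this tangle is big. To see this, replace each vertex of a set $U$ that lies inside a gadget by the nodes of that gadget.

### 5.3 A homogeneous disc

There is a finite list of graphs such that a graph lies outside $\mathcal C$ exactly when it contains a subdivision of one of them. Let $q_0$ bound their orders. Regard a gadget as a boundaried graph whose boundary lists its nodes and then $A$. In a drawing, the nodes are listed clockwise. The *kind* of the gadget is the set of boundaried graphs on at most $q_0+\mu+3$ vertices of which it contains a subdivision. There are boundedly many kinds.

**Lemma 5.3.** *For every $R$, if $\Theta$ is large enough, a subgraph of $J$ can be drawn in a closed disc $\Delta$ with the following properties.*

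- *(a) It contains a wall with concentric cycles $C_1,\dots,C_R=\partial\Delta$, and all edges of $J$ at the vertices inside $C_R$.*
- *(b) Each face is bounded by an induced non-separating cycle of $J$. If a gadget has three nodes and one of them is inside $C_R$, they bound a face.*
- *(c) The vertices of $\Delta$ and the interiors of the gadgets at them lie in $U_T$.*
- *(d) Every kind occurring in $\Delta$ occurs in the interior of every brick of the wall.*

*Proof.* By (T1) and (T2), a high wall lying in the tangle of $J$ is flat in $J-A'$, with $A'$ bounded. Choose an $\ell\times\ell$ array of high subwalls far apart.

No $v\in A'$ is adjacent to all their compasses. Otherwise, extend the compasses along the wall to a grid minor, choosing the connecting edges far from each other. Lifting shows that $v$ is an apex, although $v\notin A$. So we can pass to a subwall whose compass is not adjacent to $v$. After $|A'|$ rounds, we have a high wall that is flat in $J$.

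Apply (T3), and let $K$ be the compass of the subwall ten layers further in. A component of some $F_i$ that meets $K$ cannot reach the outer perimeter. If it did, it would contain a whole concentric cycle, and hence one of four disjoint paths from that cycle to the corners. Lemma 5.2(b) therefore applies to the union of the components of $F_i$ that meet $K$. So $K$ is planar. Delete the chords of its perimeter and draw it in a disc.

Adding a vertex adjacent to the whole perimeter makes $K$ a $3$-connected planar graph, whose face boundaries are induced and non-separating. Those avoiding the perimeter have the same properties in $J$. The triangle of a gadget has no vertex inside it, by Lemma 5.2(b). Thus (a) and (b) hold for all smaller subwalls.

Pass to a subwall whose disc avoids $N(U_T)$ and the nodes of every gadget with an interior vertex in $N(U_T)$. Its vertices and gadget interiors form a big connected set avoiding $N(U_T)$. This gives (c).

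Finally, choose a large array of subwalls far apart. If one of them misses a kind present in the current disc, pass to it and repeat. This stops after boundedly many rounds. The rows and columns between the subwalls then contain a wall satisfying (d). ∎

Let $\Delta_j$ be the closed disc bounded by $C_j$. We will often use that **a face meeting $\Delta_j$ lies in $\Delta_{j+1}$**.

## 6 Surfaces and the torus

### 6.1 Redrawing

A *picture* consists of points, called nodes, and closed discs, called *patches*, that meet only in nodes. Each patch has one to three nodes on its boundary, and carries a gadget attached to these nodes and to $A$. A patch carrying one edge between two nodes is a *plain edge*. A graph is *given by a picture* in an area if the nodes and gadget interiors in that area have no further edges. The *routing graph* joins the nodes of each patch to each other.

Inside $\Delta$, the graph $X$ is given by a picture whose routing graph is $J$, up to parallel edges. We draw the patches with one or two nodes very close to their vertex or edge.

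A *refinement* of a picture arises by the following steps:

- shrinking a patch, and joining its new nodes to the old ones by plain edges, called *legs*;
- subdividing a plain edge;
- adding a node or a patch.

The original graph is a minor of the refined one. The wall persists in the routing graph, since it is subcubic.

The next lemma adapts the irrelevant vertex argument of Robertson and Seymour [18].

**Lemma 6.1.** *There is a constant $\xi$ such that the following holds whenever $s+\xi<R$. Let $X^-$ and $X^+$ be given in $\Delta_{s+\xi}$ by refinements of the picture of $X$, and be arbitrary elsewhere. Suppose that they differ only in $\Delta_s$, and that each gadget in $\Delta_{s+\xi}$ is a plain edge or has a kind occurring in $\Delta$. If $X^-\in\mathcal C$, then $X^+\in\mathcal C$.*

*Proof.* Let $L\subseteq X^+$ be a subdivision of a graph $L_0$ from the finite list. Treat each edge outside the picture as a patch. A patch is *special* if it has a branch vertex of $L$ in its interior, or carries an edge of $L$ incident with a branch vertex or with $A$. There are boundedly many special patches. The other edges of $L$ give boundedly many disjoint paths in the routing graph.

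For large $\xi$, there is a wide annulus of the wall between $C_{s+\lceil\xi/2\rceil}$ and $C_{s+\xi-1}$ that avoids the special patches and branch vertices. Apply (T5) to the union of the paths and the routing graph in this annulus, with consecutive columns as rails. The paths now cross the middle cycle $C_j$ only along $b$ rails. Everything outside $C_j$ is also present in $X^-$.

Inside $C_j$, shrink the special patches. We see a bounded plane pattern: disjoint discs, and disjoint connected sets joining certain nodes of these discs and certain rails. We rebuild this pattern in the original picture.

For each disc, choose a patch of $X$ of the same kind. For a plain edge, choose any patch with at least two nodes, adding an unused node to the disc if necessary. By Lemma 5.3(d), these patches can lie in prescribed bricks, far from each other and from $C_j$.

Surround each chosen brick by three concentric cycles of the wall. If its patch has $i\le3$ nodes, choose $i$ column segments crossing these cycles. Since $J$ is $3$-connected, there are $i$ disjoint paths from the nodes to the outermost cycle. A set of fewer than $i$ vertices misses one path, one cycle and one segment. By Menger's theorem, the nodes can be linked to the outer ends of the segments within that cycle. Planarity preserves their cyclic order.

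It remains to join these segments and the rails according to the pattern. There are boundedly many possible connection patterns, each realizable in a disc. Fix a polygonal drawing of each. A sufficiently fine wall traces all these drawings, and $j\ge\xi/2$. So the required disjoint connected subgraphs exist in $J$.

Together with the outer parts of the paths, they lift to $X^-$. Contract them, and use the kinds to reproduce the part of $L$ in each special patch. This exhibits $L_0$ as a minor of $X^-$. ∎

Put
$$\omega=d+12h^2+26,\qquad s=\omega+5 .$$
Choose $r$ sufficiently large in terms of $\omega$, $\mu$ and $\xi$. Then choose $R$ in terms of $r$, and $\Theta$ in terms of $R$.

**Lemma 6.2.** *Let $f$ be a face boundary in $\Delta_r$, and let $g\in G$. If $gf$ meets $\Delta_r$, then $gf$ is a face boundary in $\Delta$.*

*Proof.* If $gf$ avoids $C_R$, it is an induced non-separating cycle drawn in $\Delta$, so it bounds a face.

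Otherwise it meets all of $C_r,\dots,C_R$. Choose many of its vertices on concentric cycles far apart, and join them in pairs that are consecutive along $gf$. The preimages of the new edges can be drawn without crossings in the face of $f$. By Lemma 6.1, adding them keeps $X$ in $\mathcal C$. Since $g$ is an automorphism, the same holds for the edges themselves. But by (T4) they create a $K_{3d+2}$ minor in $J$. Lifting then gives a minor of average degree above $d$, a contradiction. ∎

Glue the translates $g\Delta_r$, for $g\in G$, by identifying equal vertices, equal edges, and faces with equal boundaries. By Lemma 6.2, the union of their interiors is a surface $\Sigma$, possibly non-compact, on which $G$ acts. In $\Sigma$, the graph $X$ is given by a picture.

**Lemma 6.3.** *Erase some nodes and patches in $G\Delta_s$, and draw new ones there so that a picture results. Suppose that each new patch is a plain edge, or a copy of an old patch moved within $\Sigma$ through at most $s$ closed faces. Then the new graph lies in $\mathcal C$. The same holds for any graph in $\mathcal C$ that has the same picture in $\Sigma$ as $X$.*

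*Proof.* Shrink the erased patches and the new patches to tiny discs with legs. Superimpose the two pictures in general position, and turn crossings of legs into nodes. This refines the old picture, and the new graph is a minor of the result.

Reach this refinement by single steps, each inside one disc $g\Delta_{s+1}$. Every gadget then present in $g\Delta_{s+1+\xi}$ is a plain edge or an equally oriented copy of a gadget of $g\Delta_{2s+\xi+2}$. So Lemma 6.1, translated by $g$, applies to every step. ∎

### 6.2 Contracting a fundamental domain

The vertices, edges and faces of $\Sigma$ are its *cells*. A *chamber* is an incident triple consisting of a vertex, an edge and a face. Two chambers are $0$-, $1$- or $2$-*adjacent* if they differ only in the vertex, the edge or the face, respectively. Adjacent chambers have the same stabilizer.

**Lemma 6.4.** *The group $G$ has fewer than $\omega$ orbits on $B$.*

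*Proof.* Suppose otherwise. We construct a graph $X^*\in\mathcal C$ with the same group and fewer vertex orbits.

*Step 1: Tiles.* Start at a vertex of $C_1$. Take a maximal connected set of chambers at this vertex that lie in distinct orbits. It represents all chambers at the vertex.

While fewer than $\omega$ vertex orbits have been visited, some chosen chamber has an edge leading to a new vertex orbit, because $J$ is connected. Cross by $0$-adjacency, and add a maximal such set at the new vertex. Stop with a connected set $P\subseteq\Delta_\omega$ of $\omega$ vertices. Finally, add chambers by $0$- and $1$-adjacency as long as they belong to new orbits. Call the resulting connected set $t_0$. It lies in the faces incident with $P$.

Put $Q=GP$. Let $\mathcal E$ consist of $Q$ and all edges and faces incident with $Q$. Then $\Phi=Gt_0$ is the set of chambers of the faces in $\mathcal E$. In $\Phi$, we use $2$-adjacency only across edges of $\mathcal E$.

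The translates of $t_0$, called *tiles*, partition $\Phi$. Write $t(\varphi)$ for the tile containing $\varphi$. Its stabilizer is $G_\varphi$, which fixes the whole component of $\Phi$ containing $\varphi$. For $x\in\mathcal E$, the chambers containing $x$ form a cycle $\Phi(x)$. Put $i(x)=[G_x:G_\varphi]$ for $\varphi\in\Phi(x)$.

*Step 2: At most $4h^2+8$ orbits of cells $x\in\mathcal E$ have $i(x)\ge3$.*

Regard the chambers in the component of $t_0$ as triangles, and glue them along their adjacencies. Cap each boundary circle with a disc. The resulting closed surface has Euler genus less than $h^2$. Otherwise $K_h$ could be drawn in it away from the caps, and hence in $\Sigma$, contrary to Lemma 6.3.

The stabilizer of the component acts on this surface. The quotient orbifold therefore has Euler characteristic at least $-h^2$. If $i(x)\ge3$, then $G_x$ induces a non-trivial rotation about $x$, which gives a cone or corner point. Each such point lowers the Euler characteristic by at least $\frac14$, from a value of at most $2$. This proves the bound.

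*Step 3: The graph $X^*$.* Detach the gadgets $X_x$, $x\in\mathcal E$, from their nodes, keeping their attachments to $A$. Delete $Q$, and add a vertex for each tile. Join two tiles if they contain adjacent chambers. Join $t(\varphi)$ to the vertex of $\varphi$ if that vertex is not in $Q$. Reattach each gadget as follows, making all choices equivariantly.

1. If $i(x)=1$, choose $\varphi\in\Phi(x)$ and identify all nodes of the gadget with $t(\varphi)$.
2. If $i(x)=2$, choose a $G_x$-orbit $\{\varphi,\varphi'\}\subseteq\Phi(x)$, with tiles $t$ and $t'$. Then $G_x$ is the stabilizer of $\{t,t'\}$. If $G_x$ swaps two nodes, identify them with $t$ and $t'$, and delete the third node of the gadget if there is one. Otherwise identify all nodes with a new vertex $m_{\{t,t'\}}$ adjacent to $t$ and $t'$. All gadgets using the same pair share this vertex.
3. If $i(x)\ge3$, replace each node $v$ by a new vertex $v_x$, adjacent to the tiles of the chambers that contain both $v$ and $x$.

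Discard loops and merge parallel edges. All changes take place at vertices of the region $U_T$. Copy them to its $\Gamma$-translates, and extend the notation accordingly. Then $\Gamma$ acts on the resulting graph $X^*$, and we give $X^*$ the orbit coloring of this action.

If a node $v$ of $X_x$ has become the vertex $v^*$, then
$$\Gamma_{v^*}\ \text{fixes both }x\text{ and }v. \tag{6.1}$$

*Step 4: $X^*\in\mathcal C$.* Erase $Q$ and the patches of $\mathcal E$. Draw a node in each chamber of $\Phi$. Join it to the nodes of the adjacent chambers, and to its own vertex if that vertex is retained. The cycles $\Phi(x)$ bound discs $D_x$ with disjoint, empty interiors.

Draw $X_x$ in $D_x$, with the connections prescribed in Step 3 as plain edges to the chosen chambers. The exception is a gadget using a vertex $m_{\{t,t'\}}$. For each such pair, choose one of its cells $x_0$, and draw $m_{\{t,t'\}}$ and all its gadgets in $D_{x_0}$. Both $x$ and $x_0$ have a chamber in $t$, so a gadget moves through at most $s$ faces.

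Lemma 6.3 applies, successively in each translate of $U_T$. Contracting the tiles and the edges that stand for identifications shows that $X^*$ is a minor of the resulting graph.

*Step 5: $\operatorname{Aut}(X^*)=\Gamma$.* Let $\alpha\in\operatorname{Aut}(X^*)$. Consider a component of $\Phi$, and choose $\gamma\in\Gamma$ agreeing with $\alpha$ on one of its tiles $t$. A neighbor of $t$ fixed by $\Gamma_t$ is determined by the color of the arc leading to it. Hence $\alpha$ and $\gamma$ agree on all tiles of the component, on its retained vertices, and on the vertices $v^*$ of its gadgets.

Put $\bar\alpha=\gamma$ on the deleted vertices of the component. This does not depend on the choice of $\gamma$. Do this for every component, and put $\bar\alpha=\alpha$ on the retained vertices of $X$. The map $\alpha\mapsto\bar\alpha$ is a homomorphism to $\operatorname{Sym}(V(X))$.

We check that $\bar\alpha$ agrees with an element of $\Gamma$ on each arc of $X$. This is clear for an unchanged arc, and for an arc between two nodes of a detached gadget.

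Let $(v,y)$ be an arc from a node of $X_x$ to an interior vertex or to $A$, and let $\gamma$ belong to the component of $\Phi(x)$. If $v$ became $v^*$, choose $\delta\in\Gamma$ agreeing with $\alpha$ on the arc $(v^*,y)$. Then $\delta^{-1}\gamma$ fixes $v^*$. By (6.1), $\bar\alpha(v,y)=\delta(v,y)$.

Suppose instead that $v$ was a deleted third node, so that $\Gamma_x$ fixes $v$. The bridge containing $y$ also has an edge to a swapped node. The preceding argument shows that $\alpha$ maps the interior end of this edge into $X_{\gamma x}$. Since $\alpha$ permutes the interiors of the detached bridges, $\alpha y$ lies in $X_{\gamma x}$ too. Any $\delta\in\Gamma$ with $\delta y=\alpha y$ therefore satisfies $\delta x=\gamma x$, and so $\delta v=\gamma v$.

Thus $\bar\alpha\in\Gamma$. If $\bar\alpha=1$, each $\gamma$ above fixes all chambers of its component, so $\alpha=1$. Finally, $\bar\gamma=\gamma$ for $\gamma\in\Gamma$. This proves the assertion.

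*Step 6: Counting orbits.* We removed $\omega$ vertex orbits and added one orbit of tiles. The pairs $\{t,t'\}$ that have a vertex $m_{\{t,t'\}}$ form a vertex-transitive minor of $X^*$. Its degree is at most $d$, so these vertices form at most $d$ orbits. The vertices $v_x$ form at most $3(4h^2+8)$ orbits. In total we added at most $\omega-1$ orbits, contradicting the minimality of $X$. ∎

### 6.3 Toroidal regions

**Theorem 6.5.** *The set $Z=\beta(A)$ is a region containing $B$, with $\Gamma_Z=G$ and $|N(Z)|\le\mu$. Moreover, the following hold.*

- *(a) There is $m>144\mu$ such that each $G$-orbit in $Z$ has size at least $m/12$, and each $G$-orbit in $B$ has size at most $m$.*
- *(b) Group the $(B\cup N(Z))$-bridges of $P_Z$ into bundles by their attachments, and label the bundles by isomorphism class. This gives $P_Z=\mathsf F[P_1,\dots,P_q]$, where $\mathsf F$ lies in a torus family from a finite list depending only on $\mathcal C$.*
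- *(c) For every frame $\mathsf F'$ of that family, $\mathsf F'[P_1,\dots,P_q]$ is a connected bundle and $\mathsf F'[P_1,\dots,P_q]\preceq P_Z$.*

*Proof.* By Lemma 6.4, every vertex of $J$ has a translate in $\Delta_\omega$. So $\Sigma=G\Delta_{\omega+1}$ is a closed connected surface with $1$-skeleton $J$. Also $Z\subseteq U_T$ by Lemma 5.3(c), which proves the first assertion.

Let $\bar G$ be the group induced on $\Sigma$, and put $m=|\bar G|$. Since $m\ge|B|/\omega$, this number is as large as we wish. By Lemma 6.3, the Euler genus of $\Sigma$ is less than $h^2$. The Hurwitz bound $m\le84|\chi(\Sigma)|$ therefore excludes $\chi(\Sigma)<0$.

Suppose that $\chi(\Sigma)>0$. A large finite subgroup of $O(3)$ preserves an axis, so some cell has a stabilizer of index at most two. All vertices are then within distance $2\omega$ of that cell. But the cell lies in a translate of $\Delta_{\omega+1}$, and the corresponding translate of $C_r$ is farther away. Hence $\chi(\Sigma)=0$.

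The action now lifts to a wallpaper group acting on the universal cover $\tilde J$ in the plane. Its translation subgroup has index at most $12$. Let $L_0$ consist of the translations that cover an element of $G$ fixing $A$ pointwise. The group $\bar G$ acts freely on the chambers, of which there are at most $12|B|$. So $L_0$ has at most $144\,\omega\,\mu!$ orbits on the chambers of $\tilde J$.

There are therefore finitely many possibilities for the pair $(\tilde J,L_0)$, independently of $r$. Fix a basis of $L_0\cong\mathbb Z^2$ for each. If the deck group contained a glide reflection, its commutator with some basis element would be a non-trivial deck transformation. It would move vertices by a distance bounded independently of $r$. This is impossible, because every ball of radius $r-\omega-1$ lies in a disc. So the deck group is a lattice $\Lambda\le L_0$, and $\Sigma$ is a torus.

The translations in $\bar G$ act freely on the cells, which gives (a). They identify $B$ with $V_0\times\mathbb Z^2/\Lambda$ for a bounded set $V_0$. Each attachment set consists of the vertices of a cell and a subset of $A$. Choosing one tuple in each $L_0$-orbit of such sets gives (b).

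For (c), the graph $\mathsf F'[P_1,\dots,P_q]$ is given by a picture on another quotient torus of $\tilde J$. It is a connected bundle because $\tilde J$ is connected. Shrink its patches, and transfer the picture to $\Sigma$ by an orientation-preserving homeomorphism. An isotopy moves each patch next to an original of its gadget. Now apply Lemma 6.3 to any graph $Y\oplus P_Z\in\mathcal C$, replacing the whole picture. ∎

We call the regions $Z$ obtained in this way *toroidal*, and fix a core $B(Z)$ for each.

## 7 Jordan-like characterization

### 7.1 Decomposition of a minimal graph

Let $X$ be minimal, and put $\Gamma=\operatorname{Aut}(X)$.

**Lemma 7.1.** *Two toroidal regions are either nested, or disjoint and non-adjacent. If $Z'\subsetneq Z$, then $Z'$ avoids $B(Z)$.*

*Proof.* Let $n,n'$ be the numbers of translates of $Z,Z'$, and let $m,m'$ be as in Theorem 6.5(a). If $v\in N(Z')\cap Z$, then
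$$nm/12\le|\Gamma v|\le\mu n',$$
so $n'>n$. Hence $N(Z')\cap Z$ and $N(Z)\cap Z'$ cannot both be non-empty. This gives the first assertion.

If $Z'\subsetneq Z$, the inequality applies. The $\Gamma$-orbits meeting $Z'$ then have size at least $nmm'/(144\mu)>nm$. Those meeting $B(Z)$ have size at most $nm$. ∎

**Lemma 7.2.** *There are constants $k,c$ and a family $\mathcal R$ of regions of $X$ with the following properties. Each $Z\in\mathcal R$ has at most $k$ neighbors and a non-empty $\Gamma_Z$-invariant subset $B(Z)$. The components of $X$ and of each $Z-B(Z)$ belong to $\mathcal R$. Either $Z$ is toroidal with core $B(Z)$, or $B(Z)$ satisfies (a) or (b) of Lemma 4.2 for the group $\Gamma_Z$.*

*Proof.* Let $Y$ be $V(X)$, or a component of $Z_0-B(Z_0)$ for a toroidal region $Z_0$. Then $|N(Y)|\le\mu+3$. Let $H_Y$ be the torso of $X[Y\cup N(Y)]$ obtained by removing the maximal toroidal regions contained in $Y$. We claim that its tree-width is bounded.

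If not, contracting these regions in $X[Y]$ leaves large tree-width. This gives a tangle of order $\Theta$ in $X$ that points into $Y$ and into none of the contracted regions. Its toroidal region $Z_1$ meets $Y$. It is not contained in $Y$, since it would then lie in a contracted region.

So $Y\ne V(X)$, and Lemma 7.1 gives $Z_1\supseteq Z_0$. Then $\Gamma_{Z_0}\le\Gamma_{Z_1}$ fixes the truncation of the tangle to order $\theta$, and hence fixes $Y=\beta(N(Y))$. But $Y$ has between one and three neighbors in $B(Z_0)$, contrary to Theorem 6.5(a).

Let $w\ge\mu+3$ bound these tree-widths, and take $k,c$ from Lemma 4.2. We build $\mathcal R$ from the top down. Each region $Z$ we meet lies in some $Y$, and $N(Z)$ avoids the regions removed from $Y$. If $Z$ is one of the removed regions, use its core and continue with the new sets $Y$. Otherwise $Z\cap V(H_Y)$ is connected in $H_Y$ and has neighborhood $N(Z)$. Lemma 4.2, applied to this set and $\Gamma_Z$, gives $B(Z)$. The components of $Z-B(Z)$ are again regions of the required form. ∎

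### 7.2 The main theorems

**Theorem 7.3.** *For every proper minor-closed class $\mathcal C$, there is a Jordan-like system that generates exactly $\operatorname{Aut}_c(\mathcal C)$. If $\mathcal C$ is closed under subdividing edges and adding pendant vertices, it generates exactly $\operatorname{Aut}(\mathcal C)$.*

*Proof.* The second assertion follows from the first by Lemma 2.1.

A sort is a type of arity at most $k$, with or without a flag. A bundle *fits* a sort if it lies below the type in $\preceq$, and is connected if the sort is flagged. Its *own sort* is its type, flagged exactly when the bundle is connected. The final sorts are those of arity zero whose members lie in $\mathcal C$. There are two initial rules, for the symmetric and the asymmetric colored edge.

Call a frame rule *sound* if it has the following two properties.

- Substituting bundles that fit the input sorts always gives a bundle that fits the output sort.
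- A label occurs twice on the same set of entries only if its sort is flagged.

*Sound rules generate only groups in $\operatorname{Aut}_c(\mathcal C)$.* We show by induction that a marked group of a given sort is the group of a colored bundle fitting that sort. Realize the inputs by bundles $P_i$ with disjoint sets of colors. Substitute them, and give the non-boundary points of the frame a new color.

Automorphisms now preserve $V$. The copies of $P_i$ can be recovered from the bridges carrying its colors: singly if its sort is flagged, and grouped by attachments otherwise. Lemma 3.1 gives the required group. A bundle fitting a final sort lies in $\mathcal C$.

*Finitely many sound rules generate all of $\operatorname{Aut}_c(\mathcal C)$.* Let $X$ be minimal. We work upwards through $\mathcal R$, and derive the marked group of each bundle in its own sort. Colors of vertices of a frame may be ignored, since the colors of their arcs determine them.

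Suppose that we have treated the components of $Z-B(Z)$. Consider the $(B(Z)\cup N(Z))$-bridges of $P_Z$ with a given attachment set $e$. Split those with non-empty interior into classes according to their $\Gamma$-orbits. Within a class, isomorphism fixing $e$ pointwise defines at most $k!$ subclasses. These have the same size, because $\Gamma_Z\cap\Gamma_e$ permutes them transitively. So the class is a substitution of one connected bundle into a symmetric family from a finite list.

The types in a symmetric family increase with $n$, so they are eventually constant. One rule with the limit type is sound for all $n$. Finitely many bounded rules supply the own sorts for small $n$.

Different classes, and the edge on $e$ if there is one, have disjoint colors. We combine them one at a time by the fiber product frame of Example 3.2. This derives the group of the bundle on $e$.

Now $P_Z$ is the substitution of these bundles, labeled by isomorphism class, into a simple frame on $B(Z)\cup N(Z)$. The set $B(Z)$ is a union of color classes within $Z$, so Lemma 3.1 applies. Whether a substitution into such a frame is connected depends only on the frame. There are three cases.

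*Case 1: $B(Z)$ is bounded.* There are finitely many frames. Each gives sound bounded rules, by monotonicity.

*Case 2: Lemma 4.2(b) holds.* Since $n>3c$, each attachment set meets a short arc of parts, with a unique first part. Identify $(v,j)$ with $g^jv$, and let $\tau$ be the restriction of $g^n$ to $V_0$. The attachment sets with first part $V_0$ give the data of a ring family from a finite list. Its frames are simple for all $n>3c$.

For fixed input types, the $n$th substitution arises by closing up a strip with bounded boundary. The type of the strip and the connections between its boundary vertices determine those of the next strip. Thus the type and the connectedness of the substitution are eventually periodic in $n$. Finitely many arithmetic progressions and bounded rules cover all values that occur.

*Case 3: $Z$ is toroidal.* Use the torus rule from Theorem 6.5(b), with the own sorts of the $P_i$ and of $P_Z$. It is sound by Theorem 6.5(c) and monotonicity. There are finitely many possibilities for the family and the sorts.

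Finally, combine the components of $X$ as above, with $e=\emptyset$. This derives $\operatorname{Aut}(X)$ in a final sort. The finite set of rules does not depend on $X$. ∎

**Theorem 7.4.** *A class of finite groups is contained in $\operatorname{Aut}(\mathcal C)$ for some proper minor-closed class $\mathcal C$ if and only if it is contained in the class generated by some Jordan-like system.*

*Proof.* Necessity follows from Theorem 7.3. For sufficiency, we realize each derived marked group by a connected bundle with a uniquely colored interior vertex, its *hub*. Paths of length two realize the initial groups.

For a frame rule, substitute bundles with disjoint colors and color the frame as before. Add a new hub, adjacent to $V$ and to the hubs of all copies. The hub does not change the group, which is the frame product by Lemma 3.1.

The final graph has a tree-decomposition with two forms of bags: the set $V$ of a frame with its hub, and a tuple with two hubs. After deleting a number of vertices bounded in terms of the system, each torso is empty, has bounded path-width, or embeds in the torus. So the torsos, and hence the graph, exclude a fixed clique minor. Lemma 2.1 removes the colors. ∎

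### 7.3 Two applications

**Corollary 7.5.** *For each proper minor-closed class $\mathcal C$, it is decidable whether a given finite group $\Gamma$ lies in $\operatorname{Aut}_c(\mathcal C)$.*

*Proof.* Automorphisms of a bundle that fix its boundary pointwise extend to $X$. So the derivation in Theorem 7.3 uses only marked groups of order at most $k!\,|\Gamma|$. Its parameters $n$ and $[\mathbb Z^2:\Lambda]$ are at most $|\Gamma|$. The closure under the rules within these bounds is a finite computation. ∎

Babai conjectured, and [12] proves, that if all prime factors of $|\operatorname{Aut}(X)|$ are large, then the group is built from abelian groups by direct and wreath products. For Sylow subgroups, no assumption on the other primes is needed.

Let $\mathcal W_p$ be the least class that contains the trivial group and is closed under direct products and regular wreath products with abelian $p$-groups of rank at most two.

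**Corollary 7.6.** *For every $h$ and every sufficiently large prime $p$, the Sylow $p$-subgroups of the automorphism group of any $K_h$-minor-free graph lie in $\mathcal W_p$.*

*Proof.* We may assume that the graph is minimal. For $Z\in\mathcal R$, let $\Gamma^Z$ be the group of automorphisms that move only vertices of $Z$. We prove the assertion for $\Gamma^Z$ by induction.

For an attachment set $e$, the group $K_e$ moving only the interior of its bundle is a direct product of groups $\Gamma^{Z'}\wr\mathbb S_n$. So its Sylow $p$-subgroups lie in $\mathcal W_p$. The group $\Gamma$ itself has this form, and the kernel of $\Gamma^Z$ on $B(Z)$ is $\prod_eK_e$. If $B(Z)$ is bounded, we are done.

Otherwise the torso on $B(Z)$ is connected and has bounded degree. For large $p$, a $p$-element fixing one of its vertices fixes all of them. Thus the $p$-subgroups of the group $H$ induced by $\Gamma_Z$ on $B(Z)$ act freely on vertices and on attachment sets.

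Let $n$ be the length of the ring, or the index $[\mathbb Z^2:\Lambda]$. An $H$-orbit has size $jn$ with $j$ bounded, so the order of a Sylow $p$-subgroup of $H$ divides $n$. The shifts generate an abelian subgroup of rank at most two whose order is divisible by $n$. Hence the Sylow $p$-subgroups of $H$ are abelian of rank at most two.

Let $P$ be a Sylow $p$-subgroup of $\Gamma^Z$, with image $\bar P$ on $B(Z)$ and kernel $\prod_eP_e$. Choose a lift $t_a\in P$ of each $a\in\bar P$, and a set $E$ of representatives of the $\bar P$-orbits of attachment sets. For $e\in E$ and $b\in\bar P$, let $a$ act on the bundle on $be$ as $t_{ab}t_b^{-1}$. This defines a complement to the kernel in $P$, and shows that $P\cong\bigl(\prod_{e\in E}P_e\bigr)\wr\bar P$. ∎
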